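\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6.2in,8.4in},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ud}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Instantaneous shrinking of supports in any dimension:\\ sharp conditions on the noise and on the initial state}
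\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a nonnegative solution of
\[
\partial_tu=\tfrac12\Delta u+\sigma(u)\dot F,\qquad (t,x)\in(0,\infty)\times\R^d,
\]
where the Gaussian noise is white in time and has spatial covariance $f$. We determine when the support of $u$ becomes compact instantaneously. The behavior of $f$ at the origin defines an explicit integral test on $\sigma$. If the integral converges, every solution with finite initial mass has compact support at all positive times. If it diverges, a solution is strictly positive at every time at which it is not identically zero. The behavior of $f$ at infinity decides whether finite mass is needed. It is needed when $f(x)=O(1/\log|x|)$, and this rate is optimal. For spatially constant noise and $\sigma(u)=u^\gamma$, $0<\gamma<1$, a bounded uniformly continuous initial function acquires compact support if and only if it tends to zero at infinity, which is the condition of Evans and Knerr. No uniqueness of solutions is assumed.
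\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks when multiplicative noise can remove the spatial tail of a solution of the heat equation in zero time. We consider nonnegative solutions of
\begin{equation}\label{eq:SPDE}
\partial_tu(t,x)=\tfrac12\Delta u(t,x)+\sigma(u(t,x))\dot F(t,x),\quad t>0,\ x\in\R^d;\qquad u(0,\cdot)=\mu .
\end{equation}
Here $d\ge1$, $\mu$ is a measure, $\sigma(0)=0$, and $\dot F$ is a centered Gaussian noise with covariance $\delta(t-s)f(x-y)$. The basic examples are $\sigma(z)=z^\gamma$ with $0<\gamma<1$ and the Riesz covariance $f(x)=|x|^{-\beta}$. The problem is this:
\begin{quote}
\emph{for which noises, which coefficients $\sigma$ and which initial states is the support of the solution compact at all positive times?}
\end{quote}

Most earlier work assumes that the initial support is compact and shows that it stays so. For space-time white noise on $\R$ and $\sigma(z)=z^\gamma$, this is due to Iscoe \cite{Isc88} for $\gamma=1/2$, to Shiga \cite{Shi94} for $\gamma<1/2$, and to Mueller and Perkins \cite{MP92} for all $\gamma<1$. Mueller \cite{Mue91} proved strict positivity for $\gamma\ge1$. Krylov \cite{Kry97} treated random operators, and Han, Kim and Yi \cite{HKY23} extended his method to colored noise on $\R^d$. Stable noise, lattice systems and irregular drifts are studied in \cite{Hug25,HO26,MW26}. For white noise on $\R$ and $\sigma(z)=z\log^\theta(1/z)$ near zero, \cite{HKY24} gives strict positivity when $\theta<1/4$ and compact support when $\theta$ is large, with a gap in between; see also \cite{CHT25}.

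The creation of compact support is called \emph{instantaneous shrinking}. Evans and Knerr \cite{EK79} found it for $\partial_tu=\Delta u-u^\gamma$, where it is enough that the initial function tend to zero at infinity. For super-Brownian motion it holds whenever the initial mass is finite \cite[Corollary III.1.4]{Per02}. The closest work to ours, and our starting point, is the recent paper of Han, Kim and Yi \cite{HKY26}. They prove instantaneous shrinking for white noise on $\R$ and random second-order operators, assuming uniqueness in law. For $\gamma>1/2$ they also require a spatial moment of $\mu$ of order greater than $(2\gamma-1)/(2-2\gamma)$. Their conditions are sufficient ones, and higher dimensions are not treated.

We give necessary and sufficient conditions in every dimension. For Riesz noise they read as follows (see Corollary \ref{cor:main}).

\begin{thmA}[Informal]
Let $f(x)=|x|^{-\beta}$ with $0<\beta<2\wedge d$, and let $\sigma(z)/z$ be nonincreasing near $0$. A nonnegative solution of \eqref{eq:SPDE} with $\mu\ne0$ almost surely has compact support at every $t>0$ if and only if
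\[
\mu(\R^d)<\infty\qquad\text{and}\qquad\int_{0+}\Big(\frac z{\sigma(z)}\Big)^{2/(2-\beta)}\frac{\ud z}z<\infty .
\]
\end{thmA}

For $\sigma(z)=z^\gamma$ the criterion is therefore finite mass, for all $\gamma\in(0,1)$. For $\sigma(z)=z\log^\theta(1/z)$ the critical exponent is $\theta=1-\beta/2$. The general results show that the two ends of the covariance have separate roles.

The behavior of $f$ \emph{at the origin} decides which $\sigma$ are strong enough. It defines a length $\ell(z)$ on which the noise competes with diffusion where $u\approx z$. If $\int_{0+}\ell(z)\,\ud z/z<\infty$, then finite mass implies instantaneous shrinking (Theorem \ref{thm:shrink}). Otherwise a solution is everywhere positive or identically zero at each time (Theorem \ref{thm:positive}).

The behavior of $f$ \emph{at infinity} decides which tails can be removed. Finite mass is necessary when $f(x)=O(1/\log|x|)$ (Theorem \ref{thm:mass}). This is the scale of Berman's condition for Gaussian extremes \cite{Ber64}. If $f$ is bounded, radially nonincreasing and violates this bound, then noise can remove a tail of infinite mass. When the noise is constant in space, the criterion becomes that of Evans and Knerr (Theorem \ref{thm:long}). This transition cannot be seen with white noise.

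We now outline the proofs. Suppose $u\le\ep$ in some region, and divide the region into cubes of side comparable to $\ell(\ep)$. By It\^o's formula, the square roots of the masses of these cubes satisfy a damped linear system. This is the fractional moment method for directed polymers \cite{CV06,Lac11}, used at a scale which depends on the height of the solution. It improves $u\le\ep$ to $u\le\ep^\kappa$ at distance $O(\ell(\ep)\log(1/\ep))$ from the boundary of the region. These distances are summable along $\ep,\ep^\kappa,\ep^{\kappa^2},\dots$ exactly when the integral converges.

The main difficulty is that fractional moments do not give bounds which are linear in the mass, and only a linear bound can be summed over an arbitrary integrable tail. We obtain one by looking at the \emph{deepest} level at which the improvement fails. Since the next level does not fail, we can restart the estimate from negligible data at a stopping time. The probability that this time is finite is linear in the mass (Proposition \ref{prop:local}).

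Strict positivity follows from negative moments on the same scales, which we obtain by a halving argument in the spirit of \cite{Mue91}. For the necessity of finite mass, we show that distant cubes survive almost independently. The tool is an It\^o computation modeled on Neveu's proof of hypercontractivity \cite{Nev76}. Under stronger correlations, the common part of the noise kills distant cubes together.

Section \ref{sec:main} contains the assumptions and results, and Section \ref{sec:prelim} the a priori estimates. The four theorems are proved in Sections \ref{sec:shrink}--\ref{sec:long}.

\paragraph{Notation.}
The letters $N$ and $c$ denote positive constants that may change between occurrences. We write $G_t$ for the heat kernel of $\frac12\Delta$, $P_tg=G_t*g$, and $(g,\varphi)=\int g\varphi\,\ud x$. The closed cube with center $y$ and side $2r$ is $Q(y,r)$. For a random variable $X$ we put $\|X\|_p=\E[|X|^p]^{1/p}$ and $\|X\|_{p,r}=\E[|X|^p\mid\cF_r]^{1/p}$. H\"older norms include the supremum norm.

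\section{Main results}\label{sec:main}

Fix $T>0$ and a filtered probability space satisfying the usual conditions. Let $f\ne0$ be a nonnegative, nonnegative definite tempered measure on $\R^d$, and set
\[
\langle g,h\rangle_f=\int f(\ud z)\int g(y+z)h(y)\,\ud y,\qquad\|g\|_f^2=\langle g,g\rangle_f .
\]
The noise $F$ is Gaussian relative to $\{\cF_t\}$, with covariance $\int_0^\infty\langle\varphi(t),\psi(t)\rangle_f\,\ud t$; see \cite{Wal86,Dal99}. Put
\[
k(t)=\|G_t\|_f^2=\int G_{2t}\,\ud f,\qquad K(t)=\int_0^tk(s)\,\ud s .
\]

\begin{assumption}\label{asp:noise}
There are $\mathfrak c>0$ and $\eta\in(0,1)$ such that $k(s)\le\mathfrak c\,(t/s)^{1-\eta}k(t)$ for $0<s\le t\le1$.
\end{assumption}

This is a scale-invariant form of the reinforced Dalang condition, which requires $k(s)\le Ns^{\eta-1}$ for small $s$.

\begin{assumption}\label{asp:sigma}
The function $\sigma$ is continuous on $[0,\infty)$, and for some $\gamma,z_0\in(0,1)$:
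\begin{enumerate}[(i)]
\item $0<\sigma(z)\le\mathfrak c(z^\gamma+z)$ for $z>0$;
\item $\lambda(z):=\sigma(z)/z$ is nonincreasing on $(0,z_0]$.
\end{enumerate}
\end{assumption}

Where $u\approx z$, the noise produces a relative variance of order $\lambda(z)^2K(t)$ in time $t$. This suggests the length
\[
\ell(z)=\sup\{r\in(0,1]:\lambda(z)^2K(r^2)\le1\},\qquad0<z\le z_0,
\]
and the condition
\begin{equation}\label{eq:test}
\int_0^{z_0}\ell(z)\,\frac{\ud z}z<\infty .
\end{equation}

\begin{example}
Assumption \ref{asp:noise} holds in the following cases.
\begin{enumerate}[(a)]
\item $f$ has a bounded density. Then $k\asymp1$ near $0$, and \eqref{eq:test} means $\int_{0+}\ud z/\sigma(z)<\infty$.
\item $f(x)=|x|^{-\beta}$ with $0<\beta<2\wedge d$, or $f(x)=\prod_i|x_i|^{-\beta_i}$ with $0<\beta_i<1$ and $\beta=\sum_i\beta_i<2$. Then $k(t)=ct^{-\beta/2}$, and \eqref{eq:test} is the integral condition of Theorem A.
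\item $d=1$ and $f$ is arbitrary, since $t^{d/2}k(t)$ is nondecreasing. White noise corresponds to $\beta=1$.
\end{enumerate}
In all cases $\ell\le N/\lambda$, so \eqref{eq:test} holds for $\sigma(z)=z^\gamma$.
\end{example}

Assumptions \ref{asp:noise} and \ref{asp:sigma} are in force throughout. The initial state $\mu\ne0$ is a nonrandom nonnegative measure with $\sup_x\mu(Q(x,1))<\infty$. We write
\[
m(t,x)=P_t\mu(x),\qquad\bar m(x)=\int e^{-|x-y|}\,\mu(\ud y).
\]
The field $u$ is an arbitrary solution in the sense of Definition \ref{def:sol}. We say that $u$ \emph{shrinks instantaneously} if, almost surely, $\bigcup_{t\in[t_0,T]}\supp u(t)$ is bounded for every $t_0\in(0,T]$.

\begin{theorem}[Finite mass suffices]\label{thm:shrink}
Assume \eqref{eq:test}. For every $t_0\in(0,T]$ there is $N$ such that
\begin{equation}\label{eq:linear}
\P\big(u\not\equiv0\text{ on }[t_0,T]\times Q(x,1)\big)\le N\bar m(x),\qquad x\in\R^d .
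\end{equation}
In particular, if $\mu(\R^d)<\infty$, then $u$ shrinks instantaneously.
\end{theorem}

\begin{theorem}[Strict positivity]\label{thm:positive}
Assume that \eqref{eq:test} fails. Then almost surely, for every $t\in(0,T]$, either $u(t,\cdot)\equiv0$ or $u(t,x)>0$ for all $x\in\R^d$.
\end{theorem}

The next result uses the following decay of correlations: for some $N$ and $R_0>1$,
\begin{equation}\label{eq:berman}
f(\ud x)\le\frac N{\log|x|}\,\ud x\qquad\text{on }\{|x|\ge R_0\}.
\end{equation}

\begin{theorem}[Finite mass is necessary]\label{thm:mass}
Assume \eqref{eq:berman} and $\mu(\R^d)=\infty$. Then for every $t\in(0,T]$, with positive probability, $\int u(t,x)\,\ud x=\infty$, and so $\supp u(t)$ is unbounded.
\end{theorem}

Since $\E u(t,x)=m(t,x)>0$, the event $\{u(t,\cdot)\not\equiv0\}$ has positive probability. The three theorems therefore give the following characterization.

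\begin{corollary}\label{cor:main}
Under \eqref{eq:berman}, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $u$ shrinks instantaneously;
\item for some $t\in(0,T]$, $\supp u(t)$ is almost surely compact;
\item $\mu(\R^d)<\infty$ and \eqref{eq:test} holds.
\end{enumerate}
\end{corollary}

Our last theorem shows that \eqref{eq:berman} cannot be weakened.

\begin{theorem}[Long-range correlations]\label{thm:long}
Let $\sigma(z)=z^\gamma$ with $0<\gamma<1$, and let $f(\ud x)=f_0(|x|)\,\ud x$ with $f_0$ bounded and nonincreasing.
\begin{enumerate}[\rm(a)]
\item If \eqref{eq:berman} fails, there is a bounded function $u_0\ge0$ with $\int u_0\,\ud x=\infty$ such that every solution starting from $u_0$ shrinks instantaneously.
\item If $f_0\equiv1$ and $u_0\ge0$ is bounded and uniformly continuous, then a solution starting from $u_0$ shrinks instantaneously if and only if $u_0(x)\to0$ as $|x|\to\infty$.
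\end{enumerate}
\end{theorem}

For instance, $(1+\log(1+|x|^2))^{-a}$ is a covariance for every $a>0$, because it is completely monotone in $|x|^2$. For this noise and $\sigma(z)=z^\gamma$, instantaneous shrinking forces finite mass exactly when $a\ge1$. For $a<1$ we do not identify all initial states that shrink.

\begin{remark}[Weaker assumptions on the noise]
Sections \ref{sec:prelim} and \ref{sec:mass} use Assumption \ref{asp:noise} only through the reinforced Dalang condition, except in \eqref{eq:K}. Under that condition alone, Theorem \ref{thm:shrink} holds whenever $\int_{0+}\ud z/\sigma(z)<\infty$. Indeed, since $k(r^2)\ge k(1)$ for $r\le1$, one may take $r_n=A/\lambda(\ep_n)$ in the proof of Proposition \ref{prop:local}.
\end{remark}

\begin{remark}[Comparison with \cite{HKY26}]
For white noise on $\R$, Corollary \ref{cor:main} shows that neither uniqueness in law nor a spatial moment is needed for the heat operator. Unlike \cite{HKY26}, our theorems do not cover random operators; see however Remark \ref{rem:operator}.
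\end{remark}

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Solution]\label{def:sol}
A solution of \eqref{eq:SPDE} is a nonnegative adapted random field $u$, continuous on $(0,T]\times\R^d$, such that $\sup_{t,x}\|u(t,x)\|_2/(1+m(t,x))<\infty$ and, for each $(t,x)$, almost surely,
\[
u(t,x)=m(t,x)+\int_0^t\!\!\int G_{t-s}(x-y)\,\sigma(u(s,y))\,F(\ud s,\ud y).
\]
The probability space is not prescribed.
\end{definition}

Solutions are constructed in the usual way, by Lipschitz approximation of $\sigma$ and tightness \cite{Shi94,MPS06,HKY23}. The Lipschitz equation with measure data is solved in \cite{CH19}, and the estimates below are uniform in the approximation. None of our proofs depends on this construction.

By the stochastic Fubini theorem, the equation can be restarted at any time $r$, and it can be tested against $C_c^\infty$ functions. Moreover, if $\varphi$ is a Dirac mass or the indicator of a cube, then $s\mapsto(u(s),P_{t-s}\varphi)$ has a version which is a continuous square-integrable martingale on $[0,t]$. Its quadratic variation has density $\|\sigma(u(s))P_{t-s}\varphi\|_f^2$.

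The seminorm $\|\cdot\|_f$ is translation invariant, and it is monotone on nonnegative functions. Minkowski's inequality gives $\|P_tg\|_f\le\|g\|_f$, so $k$ is nonincreasing. Assumption \ref{asp:noise} gives $k(s)\le Ns^{\eta-1}$ for $s\le2T$, and
\begin{equation}\label{eq:K}
K(t)\le Ntk(t),\qquad K(s)\le N(s/t)^\eta K(t),\qquad0<s\le t\le1 .
\end{equation}
The function $\ell$ is nondecreasing. Since $\lambda(z)\le N/z$ on $(0,z_0]$, we have $\ell(z)\ge cz^{1/\eta}$. For an integer $\kappa\ge2$ we use the levels
\[
\ep_n=\exp(-\kappa^n),\qquad\text{so that}\qquad\ep_{n+1}=\ep_n^\kappa .
\]
Splitting the integral at these levels shows that
\begin{equation}\label{eq:condense}
\eqref{eq:test}\text{ holds}\quad\Longleftrightarrow\quad\sum_n\kappa^n\ell(\ep_n)<\infty .
\end{equation}

For predictable $g$ and $p\ge2$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{eq:BDG}
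\Big\|\int_r^t\!\!\int g\,\ud F\Big\|_{p,r}^2\le N_p\int_r^t\big\|\,\|g(s,\cdot)\|_{p,r}\big\|_f^2\,\ud s,\qquad N_2=1,
\end{equation}
and likewise without conditioning. We combine this with a Brownian bridge estimate of the kind used in \cite{CD15,CH19}. Write $k(s,t)=k(s(t-s)/t)$ for $0<s<t$. Since $k(s,t)\le k\big(\frac12(s\wedge(t-s))\big)$, we have $\int_0^tk(s,t)\,\ud s\le4K(t)$ and
\begin{equation}\label{eq:theta}
\vartheta(\alpha):=\sup_{t\le T}\int_0^tk(s,t)e^{-\alpha(t-s)}\,\ud s\le2\int_0^Tk(s/2)e^{-\alpha s}\,\ud s\longrightarrow0\qquad(\alpha\to\infty).
\end{equation}

\begin{lemma}\label{lem:bridge}
For a nonnegative measure $\nu$, $a\in[0,1]$ and $0<s<t$,
\[
\big\|G_{t-s}(x-\cdot)\,(P_s\nu)^a\big\|_f\le k(s,t)^{1/2}\,(P_t\nu(x))^a .
\]
\end{lemma}

\begin{proof}
As a function of $y$, the product $G_{t-s}(x-y)G_s(y-z)$ is $G_t(x-z)$ times a translate of $G_{s(t-s)/t}$. Integration against $\nu(\ud z)$ and Minkowski's inequality give the case $a=1$. The case $a=0$ is $k(t-s)\le k(s,t)$. The general case follows from H\"older's inequality for the measure $f(\ud z)\,\ud y$.
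\end{proof}

\begin{lemma}\label{lem:linear}
Let $0\le r<t\le T$, with the convention $u(0)=\mu$.
\begin{enumerate}[\rm(i)]
\item For $p\ge2$, $\|u(t,x)\|_{p,r}\le N(1+P_{t-r}u(r)(x))$.
\item Let $h>0$ and $w=u+h$. Suppose that $\sigma(z)\le\Lambda(z+h)$ for all $z\ge0$, and that $a:=2\Lambda K(t-r)^{1/2}\le1/2$. Then
\[
\|w(t,x)-P_{t-r}w(r)(x)\|_{2,r}\le2a\,P_{t-r}w(r)(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ and $\Lambda$ satisfy $\sigma(z)\le\Lambda(z+h)$; for (i) take $h=1$. Then $w$ solves a linear equation with the predictable coefficient $q=\sigma(u)/w\in[0,\Lambda]$. Define
\[
w_0(t)=P_{t-r}w(r),\qquad w_{n+1}(t,x)=\int_r^t\!\!\int G_{t-s}(x-y)\,(qw_n)(s,y)\,F(\ud s,\ud y).
\]
Let $j_0=1$ and $j_{n+1}(t)=\int_0^tk(s,t)j_n(s)\,\ud s$. By induction, \eqref{eq:BDG} and Lemma \ref{lem:bridge} give
\[
\|w_n(t,x)\|_{p,r}\le(N_p\Lambda^2)^{n/2}j_n(t-r)^{1/2}\,w_0(t,x).
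\]
We also have $j_n(t)\le(4K(t))^n$, and $j_n(t)\le e^{\alpha t}\vartheta(\alpha)^n$ for every $\alpha>0$. The same induction, started from the moment bound in Definition \ref{def:sol}, gives
\[
\Big\|w(t,x)-\sum_{i<n}w_i(t,x)\Big\|_2\le N\Lambda^nj_n(t-r)^{1/2}(1+m(t,x))\longrightarrow0 .
\]
Hence $w=\sum_nw_n$. The second bound on $j_n$, with $\alpha$ large, gives (i). The first gives (ii).
\end{proof}

From now on we fix
\[
\delta=\eta/8,\qquad p>\max\{1/\gamma,\ 8(d+1)/\eta\}.
\]
The next two lemmas show that $p$-th moments are linear in the mass when the mass is small.

\begin{lemma}\label{lem:small}
With $h=1$ and a constant $N$ independent of $\mu$ and of the solution,
\begin{equation}\label{eq:small}
\|u(t,x)/h\|_p\le N\big(m(t,x)/h+(m(t,x)/h)^{1/p}\big),\qquad t\in(0,T],\ x\in\R^d .
\end{equation}
If $f$ has a bounded density and $t\le1$, this also holds with $h=t^{1/(2-2\gamma)}$.
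\end{lemma}

\begin{proof}
Fix $h\in(0,1]$ and put $v=u/h$, $\tilde m=m/h$. Since $v^{p\gamma}\le v+v^p$ and $\E v=\tilde m$,
\begin{equation}\label{eq:sigmap}
\|\sigma(u)/h\|_p\le Nh^{\gamma-1}\big(\tilde m^{1/p}+\|v\|_p\big).
\end{equation}
For $\ep>0$ let $\varphi(t)=1+\sup_x\|v(t,x)\|_p^2/(\ep+\tilde m+\tilde m^{1/p})^2(t,x)$. This function is bounded, by Lemma \ref{lem:linear}(i). By \eqref{eq:BDG} and Lemma \ref{lem:bridge},
\[
\varphi(t)\le3+N_1h^{2\gamma-2}\int_0^tk(s,t)\varphi(s)\,\ud s .
\]
Thus $\varphi(t)\le6e^{\alpha t}$ whenever $N_1h^{2\gamma-2}\vartheta(\alpha)\le1/2$. For $h=1$, use \eqref{eq:theta}. For bounded $f$ we have $\vartheta(\alpha)\le N/\alpha$. We can then take $\alpha=Nh^{2\gamma-2}$, and $\alpha t=N$ at the time $t=h^{2-2\gamma}$. Finally let $\ep\downarrow0$.
\end{proof}

The function $\bar m$ is bounded, and $\bar m(x')\le e^{|x-x'|}\bar m(x)$. We also have $m(t,x)\le N_{t_1}\bar m(x)$ for $0<t_1\le t\le2T$, and $\int_{Q(x,2)}m(t,y)\,\ud y\le N\bar m(x)$ for all $t\le T$.

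\begin{lemma}\label{lem:holder}
For $t_1\in(0,T)$ and $R>0$ there is $N$ such that
\[
\E\|u\|^p_{C^\delta([t_1,T]\times Q(x_0,R))}\le N\bar m(x_0),\qquad x_0\in\R^d .
\]
\end{lemma}

\begin{proof}
Let $(t,x)$ and $(t',x')$ lie in the cylinder, with $t\le t'$, and put $\rho=|x-x'|^2+t'-t$. For $s<t$,
\[
|G_{t-s}(x-y)-G_{t'-s}(x'-y)|\le N\Big(\frac\rho{t-s}\Big)^{\eta/4}\big(G_{2(t-s)}(x-y)+G_{2(t'-s)}(x'-y)\big).
\]
This is trivial for $\rho\ge t-s$ and follows from the mean value theorem otherwise. With $s=0$ it gives $|m(t,x)-m(t',x')|\le N\rho^{\eta/4}\bar m(x_0)$.

By \eqref{eq:small} and \eqref{eq:sigmap}, $\|\sigma(u)\|_p\le N(m+m^{1/p})$. Hence \eqref{eq:BDG} and Lemma \ref{lem:bridge} bound the squared $L_p$-norm of the increment of the stochastic integral by
\[
N\bar m(x_0)^{2/p}\Big(\rho^{\eta/2}\int_0^t(t-s)^{-\eta/2}\big(s\wedge(t-s)\big)^{\eta-1}\ud s+\int_t^{t'}\big(s\wedge(t'-s)\big)^{\eta-1}\ud s\Big).
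\]
It follows that $\|u(t,x)-u(t',x')\|_p\le N\rho^{\eta/4}\bar m(x_0)^{1/p}$. Kolmogorov's continuity theorem and \eqref{eq:small} complete the proof.
\end{proof}

\paragraph{Local masses.}
Fix $\psi\in C_c^\infty((-\frac32,\frac32)^d)$ with $0\le\psi\le1$ and $\psi=1$ on $Q(0,\frac12)$. Given a center $y$ and a scale $r\in(0,1]$, put
\[
\varphi_j(x)=\psi\Big(\frac{x-y}r-j\Big)^4,\qquad X_j(s)=(u(s),\varphi_j),\qquad j\in\Z^d .
\]
Write $i\sim j$ if $|i-j|_\infty\le1$, which includes $i=j$. We have $|\Delta\varphi_j|\le Nr^{-2}\varphi_j^{1/2}$, and $\sum_{i\sim j}\varphi_i\ge1$ on $\supp\varphi_j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:drift}
\ud X_j=b_j\,\ud s+\ud M_j,\qquad|b_j|\le Nr^{-2}X_j^{1/2}\Big(\sum_{i\sim j}X_i\Big)^{1/2},
\end{equation}
where the martingales $M_j$ satisfy $\ud\langle M_i,M_j\rangle=\langle\sigma(u)\varphi_i,\sigma(u)\varphi_j\rangle_f\,\ud s$.

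If $g\ge0$ is supported in a cube $Q(y',2r)$, then $P_{2r^2}g\ge c\,(\int g)\,G_{r^2}(\cdot-y')$. Since $\|g\|_f\ge\|P_{2r^2}g\|_f$, we obtain
\begin{equation}\label{eq:qv}
V_j:=\frac{\ud\langle M_j\rangle}{\ud s}\ge c\,k(r^2)\,(\sigma(u),\varphi_j)^2 .
\end{equation}

\section{Local extinction and proof of Theorem \ref{thm:shrink}}\label{sec:shrink}

\subsection{Decay at a single level}

\begin{lemma}\label{lem:step}
There are constants $A_0$ and $N$ with the following property. Let $\ep\le z_0$ and $r\le1$ satisfy
\begin{equation}\label{eq:strong}
\lambda(\ep)^2r^2k(r^2)\ge A_0 .
\end{equation}
Let $J\ge1$ be an integer, $Q=Q(y,(J+2)r)$, and let $\theta$ be a stopping time with $0<\theta\le t\le T$. Put
\[
U=1\wedge\sup_Qu(\theta,\cdot),\qquad\mathfrak L=\{u\le\ep\text{ on }[\theta,t]\times Q\}.
\]
Then the local mass $X_0$ with center $y$ and scale $r$ satisfies
\[
\E\big[X_0(t)^{1/2}\1_{\mathfrak L}\mid\cF_\theta\big]\le N\big(e^{-(t-\theta)/r^2}U^{1/2}+e^{-J/2}\big).
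\]
\end{lemma}

\begin{proof}
We may work on the event $\{U\le\ep\}$. Let $\theta'$ be the first time after $\theta$ at which $\sup_Qu$ exceeds $\ep$, or $t$ if this is earlier. On $[\theta,\theta']$ and for $|j|_\infty\le J$ we have $X_j\le N$. By \eqref{eq:qv} and \eqref{eq:strong} we also have $V_j\ge cA_0r^{-2}X_j^2$.

For $a\in(0,1)$ let $Y_j=(X_j+a)^{1/2}$, and note that $X_j^2Y_j^{-3}\ge Y_j-2a^{1/2}$. It\^o's formula and \eqref{eq:drift} bound the drift of $Y_j$ by
\[
r^{-2}\Big(N\sum_{i\sim j}Y_i-cA_0\big(Y_j-2a^{1/2}\big)\Big).
\]
Put $\Phi=\sum_{|j|_\infty<J}e^{-|j|_\infty}Y_j$. The weights of neighbors differ by a factor of at most $e$. The indices with $|i|_\infty=J$ contribute at most $Nr^{-2}J^{d-1}e^{-J}$ to the drift of $\Phi$. So for $A_0$ large enough, this drift is at most $r^{-2}(B-\Phi)$, where $B=N(e^{-J/2}+a^{1/2})$. Consequently
\[
e^{-(t-s)/r^2}\Phi(s)+B\big(1-e^{-(t-s)/r^2}\big)
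\]
is a nonnegative supermartingale on $[\theta,\theta']$. On $\mathfrak L$ we have $\theta'=t$, and the final value is at least $X_0(t)^{1/2}$. Since $\Phi(\theta)\le N(U+a)^{1/2}$, the lemma follows on letting $a\downarrow0$.
\end{proof}

\subsection{The deepest failing level}

\begin{proposition}\label{prop:local}
Assume \eqref{eq:test} and fix $t_0\in(0,T]$. There is $N$ such that, for all $x\in\R^d$,
\[
\P\big(u\not\equiv0\text{ on }[t_0,T]\times Q(x,1)\big)\le N\,\E[H^p],\qquad H:=\|u\|_{C^\delta([t_0/2,T]\times Q(x,2))} .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Parameters.}
Choose an integer $\kappa\ge2p+3+(6d+4)/\delta$. With a constant $A\ge1$, set
\[
r_n=A\ell(\ep_n),\qquad J_n=\kappa^{n+2},\qquad d_n=4J_nr_n,\qquad g_n=\ep_{n+1}^{2/\delta}.
\]
Note that $e^{-J_n}=\ep_{n+2}$. By \eqref{eq:condense}, $\sum d_n<\infty$. In particular, for large $n$ we have $r_n<1$ and $\lambda(\ep_n)^2K(\ell(\ep_n)^2)=1$. Then \eqref{eq:K} gives $\lambda(\ep_n)^2r_n^2k(r_n^2)\ge cA^{2\eta}$. Fix $A$ so that \eqref{eq:strong} holds for $(\ep_n,r_n)$.

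We consider only $n\ge n_0$, where $n_0$ is nonrandom and large. We require in particular that $\ep_{n_0}\le z_0$, that $g_n\le r_n/2$, and that
\[
D:=\sum_{n\ge n_0}d_n\le(t_0\wedge1)/8 .
\]
The bound on $g_n$ is possible because $\ell(z)\ge cz^{1/\eta}$. Define
\[
\cQ_\rho=[t_0-\rho,T]\times Q(x,1+\rho),\qquad C_n(t,y)=[t-d_n,t]\times Q(y,d_n),\qquad\rho_n=D+\sum_{i=n_0}^{n-1}d_i .
\]
The regions $\cQ_{\rho_n}$ \emph{increase} with $n$ and lie in $\cQ_{2D}$. If $(t,y)\in\cQ_{\rho_n}$, then $C_n(t,y)\subset\cQ_{\rho_{n+1}}$.

\medskip
\emph{Step 2: Failures.}
Call $(t,y)\in\cQ_{\rho_n}$ a \emph{failure at level $n$} if
\[
u\le\ep_n\text{ on }C_n(t,y)\qquad\text{and}\qquad u(t,y)>\ep_{n+1}.
\]
Let $\mathfrak F_n$ be the event that $H\le1$ and there is a failure at level $n$. Suppose that $H\le\ep_{n_0}$ and that no $\mathfrak F_n$ occurs. By induction on $n$, we then have $u\le\ep_n$ on $\cQ_\rho$ with $\rho=\sum_{i\ge n}d_i$. Hence $u=0$ on $\cQ_0$. Since $\P(H>\ep_{n_0})\le N\E[H^p]$, it remains to prove
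\begin{equation}\label{eq:goal}
\P\Big(\bigcup_{n\ge n_0}\mathfrak F_n\Big)\le N\,\E[H^p].
\end{equation}

\medskip
\emph{Step 3: There are finitely many failing levels.}
Choose a grid of at most $Ng_n^{-d-1}$ points in $\cQ_{\rho_n}$, such that each $(t,y)\in\cQ_{\rho_n}$ has a grid point $(t',y')$ with $0\le t-t'\le g_n$ and $|y-y'|_\infty\le g_n$. On $\mathfrak F_n$, take such a grid point for a failure $(t,y)$. Since $H\le1$ and $g_n^\delta=\ep_{n+1}^2$, we have $u(t',\cdot)\ge\ep_{n+1}/2$ on $Q(y',g_n)$. With center $y'$ and scale $r_n$, it follows that
\begin{equation}\label{eq:witness}
X_0(t')\ge\ep_{n+1}g_n^d,\qquad u\le\ep_n\text{ on }[t'-J_nr_n^2,t']\times Q(y',(J_n+2)r_n).
\end{equation}
Indeed, the cylinder in \eqref{eq:witness} is contained in $C_n(t,y)$. We apply Lemma \ref{lem:step} with $\theta=t'-J_nr_n^2$ and sum Markov's inequality over the grid. By the choice of $\kappa$,
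\begin{equation}\label{eq:Fn}
\P(\mathfrak F_n)\le Ng_n^{-d-1}(\ep_{n+1}g_n^d)^{-1/2}\ep_{n+2}^{1/2}\le N\ep_{n+1}^{p+1}.
\end{equation}
So almost surely only finitely many $\mathfrak F_n$ occur. Considering the last one, we get
\begin{equation}\label{eq:last}
\P\Big(\bigcup_n\mathfrak F_n\Big)\le\sum_n\P(\mathfrak F_n\setminus\mathfrak F_{n+1}).
\end{equation}

\medskip
\emph{Step 4: A linear bound for the last failing level.}
Fix $n$ and define
\[
S=\inf\Big\{s\in[t_0-4D,T]:\sup_{Q(x,1+4D)}u(s,\cdot)>\ep_{n+1}\Big\},\qquad\inf\emptyset=\infty .
\]
Then $\P(S\le T)\le\P(H>\ep_{n+1})\le\ep_{n+1}^{-p}\E[H^p]$. On $\mathfrak F_n\setminus\mathfrak F_{n+1}$ there is no failure at level $n+1$. If $(s,y'')\in\cQ_{\rho_{n+1}}$ and $s\le S$, then $S>t_0-4D$, and continuity gives $u\le\ep_{n+1}$ on $C_{n+1}(s,y'')$. Therefore, on $\mathfrak F_n\setminus\mathfrak F_{n+1}$,
\begin{equation}\label{eq:beforeS}
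u(s,y'')\le\ep_{n+2}\qquad\text{for all }(s,y'')\in\cQ_{\rho_{n+1}}\text{ with }s\le S .
\end{equation}

For each grid point $(t',y')$, we now use Lemma \ref{lem:step} with the stopping time
\[
\theta=\big(S\vee(t'-J_nr_n^2)\big)\wedge t' .
\]
With $U$ as in that lemma, consider the event
\[
\mathfrak A=\big\{S<t',\ e^{-(t'-\theta)/r_n^2}U^{1/2}\le\ep_{n+2}^{1/2}\big\}\in\cF_\theta .
\]
We claim that, on $\mathfrak F_n\setminus\mathfrak F_{n+1}$, this event occurs for the grid point found in Step 3. First, $u(t',y')\ge\ep_{n+1}/2>\ep_{n+2}$, so \eqref{eq:beforeS} gives $S<t'$. If $\theta=t'-J_nr_n^2$, the exponential factor equals $\ep_{n+2}$. Otherwise $\theta=S$. The cylinder in \eqref{eq:witness} lies in $\cQ_{\rho_{n+1}}$, so \eqref{eq:beforeS} gives $U\le\ep_{n+2}$. This proves the claim.

By Lemma \ref{lem:step}, the probability that both $\mathfrak A$ and \eqref{eq:witness} occur is at most
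\[
N(\ep_{n+1}g_n^d)^{-1/2}\ep_{n+2}^{1/2}\,\P(S\le T).
\]
Summing over the grid as in \eqref{eq:Fn}, we obtain
\[
\P(\mathfrak F_n\setminus\mathfrak F_{n+1})\le N\ep_{n+1}^{p+1}\,\P(S\le T)\le N\ep_{n+1}\E[H^p].
\]
Together with \eqref{eq:last}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shrink}}

\begin{proof}
Proposition \ref{prop:local} and Lemma \ref{lem:holder} give \eqref{eq:linear}. Moreover $\sum_{x\in\Z^d}\bar m(x)\le N\mu(\R^d)$. If the mass is finite, the Borel--Cantelli lemma shows that $u$ vanishes on $[t_0,T]\times Q(x,1)$ for all but finitely many $x\in\Z^d$. We conclude by letting $t_0\downarrow0$ along a sequence.
\end{proof}

\begin{remark}[Restarting]\label{rem:restart}
By Lemma \ref{lem:linear}(i), the field $u(r+\cdot)$ satisfies the moment requirement of Definition \ref{def:sol} conditionally on $\cF_r$, with initial measure $u(r,y)\,\ud y$. On the event that this measure is finite, the preceding arguments apply with $\P(\,\cdot\mid\cF_r)$ in place of $\P$. Thus, under \eqref{eq:test}, $u$ shrinks instantaneously as soon as $\int u(r,y)\,\ud y<\infty$ almost surely for each fixed $r>0$.
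\end{remark}

\begin{remark}\label{rem:operator}
Lemma \ref{lem:step} and Proposition \ref{prop:local} use the Laplacian only through the drift bound in \eqref{eq:drift}. That bound also holds for $a^{ij}\partial_{ij}+b^i\partial_i+c$ with predictable coefficients bounded in $C^2$, $C^1$ and $C^0$ respectively. For such operators, the proposition reduces instantaneous shrinking to the summability of $\E[H^p]$ over $x\in\Z^d$.
\end{remark}

\section{Propagation of positivity and proof of Theorem \ref{thm:positive}}\label{sec:positive}

\subsection{Negative moments}

\begin{lemma}\label{lem:negative}
For every $q\ge1$ there is $c_q\in(0,1)$ with the following property. Let $0<h\le z_0^\gamma$ and $0<r\le c_q\ell(h^{1/\gamma})$. Let $J\ge1$ be an integer with $s:=Jr^2<t\le T$. Then
\[
\E\big[(u(t,x)+h)^{-q}\mid\cF_{t-s}\big]\le2^{(q+1)J}\big(P_su(t-s)(x)+h\big)^{-q}.
\]
\end{lemma}

\begin{proof}
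Considering separately $z\le h^{1/\gamma}$, $h^{1/\gamma}\le z\le z_0$ and $z\ge z_0$, we find that $\sigma(z)\le\Lambda(z+h)$ with $\Lambda=N\lambda(h^{1/\gamma})$. By \eqref{eq:K}, $a:=2\Lambda K(r^2)^{1/2}\le Nc_q^\eta$. Choose $c_q$ so that $16a^2\le2^{-q-1}$.

Let $M_\tau=P_{t-\tau}u(\tau)(x)+h$. This is a continuous martingale with $M\ge h$ and $M_t=u(t,x)+h$. Fix $0<\tau_1<\tau_2\le t$ with $\tau_2-\tau_1\le r^2$. Integrating Lemma \ref{lem:linear}(ii) against $G_{t-\tau_2}(x-\cdot)$ gives
\[
\E\big[(M_{\tau_2}-M_\theta)^2\mid\cF_\theta\big]\le4a^2M_\theta^2
\]
for nonrandom $\theta\in[\tau_1,\tau_2]$. This extends to stopping times with finitely many values, and then to all stopping times in $[\tau_1,\tau_2]$ by approximation from above.

By Doob's inequality, given $\cF_\theta$, the martingale falls to $M_\theta/2$ by time $\tau_2$ with probability at most $16a^2$. Applying this at the successive halving times, we get
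\[
\P\big(M_{\tau_2}\le2^{-j}M_{\tau_1}\mid\cF_{\tau_1}\big)\le2^{-(q+1)j},\qquad j\ge1 .
\]
Hence $\E[(M_{\tau_1}/M_{\tau_2})^q\mid\cF_{\tau_1}]\le\sum_{j\ge0}2^{q(j+1)-(q+1)j}=2^{q+1}$. The lemma follows by using this on $J$ consecutive intervals.
\end{proof}

\subsection{Proof of Theorem \ref{thm:positive}}

\begin{proof}
Put $C=4+2d/\delta$ and $q=2+4(d+1)/\delta$. Choose an integer $\kappa\ge\max\{1/\gamma,2(C+2)\}$. For large $n$ define
\[
r_n=\min\{c_q\ell(\ep_{n+2}),\kappa^{-n}\},\qquad d_n=\kappa^nr_n,\qquad s_n=\kappa^nr_n^2 .
\]
Then $d_n\le1$, $s_n\le\kappa^{-n}$ and $d_n^2/s_n=\kappa^n$. Since \eqref{eq:test} fails, \eqref{eq:condense} gives $\sum d_n=\infty$.

Fix $t_1\in(0,T)$ and $R>0$, and let $\cQ=[t_1,T]\times Q(0,R)$. We claim that almost surely, for all large $n$, all $(t,x)\in\cQ$ and all $y$ with $|y-x|\le d_n$,
\begin{equation}\label{eq:chain}
u(t-s_n,y)\ge\ep_n\quad\Longrightarrow\quad u(t,x)\ge\ep_{n+1}.
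\end{equation}

Take a grid in $\cQ$ of mesh $\ep_{n+1}^{2/\delta}$. For a grid point $(t',x')$, consider the event
\begin{equation}\label{eq:bad}
P_{s_n}u(t'-s_n)(x')\ge\ep_n^C\qquad\text{and}\qquad u(t',x')\le2\ep_{n+1}.
\end{equation}
Lemma \ref{lem:negative} applies with $h=\ep_{n+1}$, $r=r_n$ and $J=\kappa^n$, because $h^{1/\gamma}\ge\ep_{n+2}$. Since $2^{(q+1)\kappa^n}\le\ep_n^{-2q}$, the probability of \eqref{eq:bad} is at most
\[
(3\ep_{n+1})^q\ep_n^{-(C+2)q}\le3^q\ep_{n+1}^{q/2}.
\]
The sum over the grid is at most $N\ep_{n+1}$. So almost surely, for all large $n$, \eqref{eq:bad} occurs at no grid point.

By Lemma \ref{lem:holder}, $u$ is almost surely $\delta$-H\"older continuous on $[t_1/2,T]\times Q(0,R+3)$. Suppose that \eqref{eq:chain} fails for an $n$ which is large in terms of the H\"older norm. Let $(t',x')$ be a grid point nearest to $(t,x)$, and put $y'=y+x'-x$. Then $u(t',x')\le2\ep_{n+1}$. Also, $u(t'-s_n,\cdot)\ge\ep_n/2$ on the ball with center $y'$ and radius $\ep_n^{2/\delta}s_n^{1/2}$. This ball lies within distance $2d_n$ of $x'$, so $G_{s_n}(x'-\cdot)\ge cs_n^{-d/2}\ep_n^2$ on it. Hence
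\[
P_{s_n}u(t'-s_n)(x')\ge c\,\ep_n^{3+2d/\delta}\ge\ep_n^C .
\]
Thus \eqref{eq:bad} occurs, which is a contradiction. The claim is proved.

Almost surely the claim holds for all rational $t_1$ and $R$ at once. On this event, suppose that $u(t,x_0)>0$, and let $x\in\R^d$. Choose $t_1<t$ and $R$ with $x_0,x\in Q(0,R)$. Take $n_1$ so large that \eqref{eq:chain} holds for $n\ge n_1$, that $t-\sum_{n\ge n_1}s_n\ge t_1$, and that
\[
u(\tau,x_0)\ge\ep_{n_1}\qquad\text{for }t-\sum_{n\ge n_1}s_n\le\tau\le t .
\]
Choose $n_2$ with $\sum_{n=n_1}^{n_2}d_n\ge|x-x_0|$. Starting at time $t-\sum_{n=n_1}^{n_2}s_n$, apply \eqref{eq:chain} for $n=n_1,\dots,n_2$ along the segment from $x_0$ to $x$. This gives $u(t,x)\ge\ep_{n_2+1}>0$.
\end{proof}

\section{Infinite initial mass and proof of Theorem \ref{thm:mass}}\label{sec:mass}

In this section the local masses $X_j$ have center $0$ and scale $1$, and $\bar m_j=\bar m(j)$. By Lemma \ref{lem:small} and the inequalities of Minkowski and Jensen, $\|X_j(s)\|_p\le N\bar m_j^{1/p}$. We also have $\E X_j(s)\le N\bar m_j$. Hence
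\begin{equation}\label{eq:Xmom}
\E\big[X_j(s)^b\big]\le N\bar m_j,\qquad1\le b\le2,\quad0\le s\le T .
\end{equation}

\subsection{A two-point estimate}

\begin{lemma}\label{lem:two}
Assume \eqref{eq:berman}, fix $t\in(0,T]$, and put $Y_j=X_j(t)\wedge1$. Then for all $i,j\in\Z^d$,
\[
\E[Y_iY_j]\le N\bar m_i\bar m_j+N(\bar m_i+\bar m_j)(1+|i-j|)^{-d-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Xmom} we may assume that $L=|i-j|_\infty$ is large. Let $|i'-j'|_\infty\ge L/2$. By \eqref{eq:berman} and \eqref{eq:qv},
\[
\frac{\ud\langle M_{i'},M_{j'}\rangle}{\ud s}\le\frac N{\log L}(\sigma(u),\varphi_{i'})(\sigma(u),\varphi_{j'})\le\varrho\,(V_{i'}V_{j'})^{1/2},\qquad\varrho=\frac{N_1}{\log L}\le\frac13 .
\]
Put $a=1/(1+\varrho)\in[3/4,1)$, so that $a\varrho=1-a$. For $\ep>0$ let $X=X_{i'}+\ep$ and $X'=X_{j'}+\ep$. The second-order terms in It\^o's formula for $(XX')^a$ are at most
\[
(XX')^a\Big[-\frac{a(1-a)}2\Big(\frac{V_{i'}}{X^2}+\frac{V_{j'}}{X'^2}\Big)+a^2\varrho\,\frac{(V_{i'}V_{j'})^{1/2}}{XX'}\Big]\le0 .
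\]
Since $a\ge1/2$, \eqref{eq:drift} gives $X^{a-1}|b_{i'}|\le N\sum_{i''\sim i'}(X_{i''}+\ep)^a$, and similarly for $X'$. We localize, take expectations and let $\ep\downarrow0$. For $\Gamma_{i'j'}(s)=\E[(X_{i'}(s)X_{j'}(s))^a]$ this gives
\[
\Gamma_{i'j'}(s)\le N(\bar m_{i'}\bar m_{j'})^a+N\int_0^s\sum_{i''\sim i',\,j''\sim j'}\Gamma_{i''j''}(\tau)\,\ud\tau .
\]
Starting from $(i,j)$, we can iterate this inequality $n=\lfloor L/4\rfloor$ times. Passing to a neighbor changes $\bar m$ by a bounded factor. By \eqref{eq:Xmom}, $\Gamma_{i'j'}\le N(\bar m_{i'}+\bar m_{j'})$ for all pairs. Therefore
\[
\E[Y_iY_j]\le\Gamma_{ij}(t)\le N(\bar m_i\bar m_j)^a+\frac{N^{n+1}}{n!}(\bar m_i+\bar m_j).
\]
The last term is of the required form. For the first, assume $\bar m_j\le\bar m_i$. If $\bar m_j\ge L^{-2(d+1)}$, then $(\bar m_i\bar m_j)^{a-1}\le L^{4(d+1)\varrho}\le N$. Otherwise $(\bar m_i\bar m_j)^a\le\bar m_i\bar m_j^{2a-1}\le\bar m_iL^{-d-1}$.
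\end{proof}

\subsection{Proof of Theorem \ref{thm:mass}}

\begin{proof}
For $R\ge2$ put
\[
\omega_j=e^{-|j|/R},\qquad Z_R=\sum_j\omega_jY_j,\qquad\mathcal M_R=\int e^{-|y|/R}\mu(\ud y).
\]
Then $\mathcal M_R$ is finite and tends to infinity with $R$. With constants independent of $R$,
\[
\sum_j\omega_j\bar m_j\le N\mathcal M_R,\qquad\sum_j\omega_j\E X_j(t)\ge c\mathcal M_R .
\]
Since $X^2\le(X\wedge1)(X+X^2)$, the Cauchy--Schwarz inequality and \eqref{eq:Xmom} give
\[
\E Z_R\ge\frac{\big(\sum_j\omega_j\E X_j(t)\big)^2}{\sum_j\omega_j\E[X_j(t)+X_j(t)^2]}\ge c\mathcal M_R .
\]
Lemma \ref{lem:two} gives $\E Z_R^2\le N(\mathcal M_R^2+\mathcal M_R)$. By the Paley--Zygmund inequality, $\P(Z_R\ge c\mathcal M_R)\ge c$ for all large $R$. Since $Z_R\le N\int u(t,x)\,\ud x$, this integral is infinite with probability at least $c$.
\end{proof}

\section{Long-range correlations and proof of Theorem \ref{thm:long}}\label{sec:long}

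Here $\sigma(z)=z^\gamma$, so \eqref{eq:test} holds. By Remark \ref{rem:restart}, instantaneous shrinking follows once the mass is shown to be almost surely finite at each fixed $t\in(0,T]$.

\subsection{Removal of an infinite mass}

\begin{proof}[Proof of Theorem \ref{thm:long}(a)]
\emph{Step 1: The initial function.}
We choose $R_n\ge n$ in Step 3. Take centers $x_n$ such that the cubes $Q(x_n,3R_n)$ are disjoint, and put
\[
u_0=\sum_{n\ge1}R_n^{-d}\1_{Q(x_n,R_n)},\qquad Q_n=Q(x_n,2R_n).
\]
Then $u_0\le1$, and each block has mass $2^d$. Gaussian tail bounds give, for $0<s<t\le T$,
\begin{equation}\label{eq:blocks}
\sup_{Q_n}m(s,\cdot)\le NR_n^{-d},\qquad\int_{Q_n^c}m(s,y)P_{t-s}\1_{Q_n}(y)\,\ud y\le Ne^{-R_n/2}.
\end{equation}
Here and below $N$ does not depend on the sequences $(R_n)$ and $(x_n)$, or on the solution. Similarly, the expected mass of $u(t)$ outside $\bigcup_nQ_n$ is at most $N\sum_ne^{-R_n}<\infty$. By the Borel--Cantelli lemma, it suffices to choose $R_n$ so that, with $\ep=2^{-n}$,
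\begin{equation}\label{eq:blockgoal}
\P\Big(\int_{Q_n}u(t,y)\,\ud y>\ep\Big)\le3\ep\qquad\text{whenever }1/n\le t\le T .
\end{equation}

\medskip
\emph{Step 2: Most of the mass lies at low levels.}
Consider the nonnegative martingale $M_s=(u(s),P_{t-s}\1_{Q_n})$. It satisfies $M_0\le N$ and $M_t=\int_{Q_n}u(t,y)\,\ud y$. Let
\[
h(s)=s^{1/(2-2\gamma)},\qquad I=[R_n^{-d(2-2\gamma)},1/n],
\]
so that $R_n^{-d}\le h\le1$ on $I$. For $A\ge1$ define
\[
M_s^{\rm low}=\int_{Q_n}u(s,y)\1_{\{u(s,y)\le Ah(s)\}}P_{t-s}\1_{Q_n}(y)\,\ud y .
\]
For $s\in I$ and $y\in Q_n$ we have $m(s,y)\le Nh(s)$. The second part of Lemma \ref{lem:small} then gives
\[
\E\big[u(s,y)\1_{\{u(s,y)>Ah(s)\}}\big]\le NA^{1-p}m(s,y).
\]
By \eqref{eq:blocks}, $\E[M_s-M_s^{\rm low}]\le NA^{1-p}+Ne^{-R_n/2}$. Fix $A=A(n)$ so that this is at most $\ep^3/4$ for all large $R_n$. Now apply Markov's inequality twice. With probability at least $1-\ep$, the set
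\[
\{s\in I:M_s-M_s^{\rm low}\le\ep^2/2\}
\]
carries at least half of the measure $\ud s/s$ on $I$. Call this event $\mathfrak B$.

\medskip
\emph{Step 3: The common noise kills the block.}
Put $\varrho_n=f_0(4\sqrt d\,R_n)$. The cube $Q_n$ has diameter $4\sqrt d\,R_n$, and $z^\gamma\ge A^{\gamma-1}s^{-1/2}z$ for $z\le Ah(s)$. Therefore
\[
\ud\langle M\rangle_s\ge\varrho_nA^{2\gamma-2}(M_s^{\rm low})^2\,\frac{\ud s}s .
\]
For large $R_n$ we have $\int_I\ud s/s\ge(1-\gamma)\log R_n$. So on $\mathfrak B\cap\{\inf_{s\le t}M_s>\ep^2\}$,
\[
\langle M\rangle_t\ge v_n:=\tfrac18(1-\gamma)A^{2\gamma-2}\ep^4\varrho_n\log R_n .
\]
Because $M\ge0$, the Dubins--Schwarz theorem and the reflection principle give $\P(\langle M\rangle_t\ge v_n)\le M_0v_n^{-1/2}$; compare \cite[Lemma 5.1]{HKY26}. Since \eqref{eq:berman} fails, $\limsup_{R\to\infty}f_0(4\sqrt d\,R)\log R=\infty$. We can thus choose $R_n$, independently of $t$, so that $M_0v_n^{-1/2}\le\ep$.

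Finally, optional stopping gives $\P(\inf_{s\le t}M_s\le\ep^2,\ M_t>\ep)\le\ep$. Adding the three error probabilities proves \eqref{eq:blockgoal}.
\end{proof}

\subsection{Spatially constant noise}

\begin{proof}[Proof of Theorem \ref{thm:long}(b)]
Suppose first that $u_0$ does not tend to zero. By uniform continuity there are points $y_j$ with $|y_j|\to\infty$ and $m(T,y_j)\ge c$. Then
\[
\P(u(T,y_j)>0)\ge m(T,y_j)^2/\E[u(T,y_j)^2]\ge c .
\]
With positive probability infinitely many of these events occur, and then $\supp u(T)$ is unbounded.

Now let $u_0(x)\to0$. The noise is a single Brownian motion $B$. We use the maximum principle for the linear equation
\begin{equation}\label{eq:lin}
\ud v=\tfrac12\Delta v\,\ud t+qv\,\ud B,
\end{equation}
where $q(t,x)$ is bounded and predictable: a nonnegative initial function in $L_2(\R^d)$ gives a nonnegative solution \cite{Kry07}. This extends to bounded initial functions by truncation, since the series in the proof of Lemma \ref{lem:linear} gives $\|v(t,x)\|_2\le NP_t|v(0)|(x)$.

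For $\ep>0$ let $Y$ solve $\ud Y=Y^\gamma\ud B$, $Y_0=\ep$, up to its hitting time $\theta$ of zero. Since $\gamma<1$, Feller's test gives $\theta<\infty$ almost surely. By scaling, $\theta\to0$ in probability as $\ep\downarrow0$. For $n>1/\ep$ let $\theta_n$ be the hitting time of $1/n$, and define
\[
v(t,x)=\E[u(t,x)\mid\cF_{t\wedge\theta_n}]-Y_{t\wedge\theta_n}=P_t(u_0-\ep)(x)+\int_0^{t\wedge\theta_n}P_{t-s}\big(u(s)^\gamma-Y_s^\gamma\big)(x)\,\ud B_s .
\]
Then $v=u-Y$ up to time $\theta_n$. So $v$ solves \eqref{eq:lin} with $v(0)=u_0-\ep$ and
\[
q=\1_{\{s\le\theta_n,\ u\ne Y\}}\frac{u^\gamma-Y^\gamma}{u-Y}.
\]
By concavity, $0\le q\le n^{1-\gamma}$. Let $\hat v$ solve the same linear equation starting from $(u_0-\ep)_+$. The maximum principle gives $\hat v\ge v\vee0$. Hence
\[
\E[u(t,x)\1_{\{\theta\le t\}}]\le\E[u(t,x)\1_{\{\theta_n\le t\}}]\le\frac1n+\E\hat v(t,x)=\frac1n+P_t(u_0-\ep)_+(x).
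\]
Let $n\to\infty$ and integrate in $x$. Since $(u_0-\ep)_+$ has compact support, the mass of $u(t)$ is almost surely finite on $\{\theta\le t\}$. Letting $\ep\downarrow0$ shows that it is almost surely finite, and Remark \ref{rem:restart} completes the proof.
\end{proof}

\end{document}
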